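\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
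\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{\vspace{-4em}\huge Logarithmic connections along singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flat connections with logarithmic poles along a reduced hypersurface $D$, on principal bundles whose structure group is an arbitrary complex Lie group. We attach generalized monodromy data to such connections and show that the resulting functor is fully faithful. When $D$ has normal crossings in codimension one we determine its image. This gives a functorial Riemann--Hilbert correspondence, extending that of Bischoff for smooth hypersurfaces and connected reductive groups. We then prove that this class of hypersurfaces is optimal. For every other $D$ there is a linear algebraic group for which the local data coming from logarithmic connections do not form a constructible set, even with the residue orbits fixed. The same failure occurs for $GL(n,\C)$ along free divisors in dimension three.
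\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Fuchsian differential equation
\[
z\frac{ds}{dz}=A(z)s
\]
is not determined up to holomorphic gauge transformations by its monodromy. One must also record how its solutions grow. This was done by Levelt \cite{Lev} for matrix equations, and the classification for reductive groups is due to Babbitt--Varadarajan \cite{BV} and Boalch \cite{Boa}. Bischoff \cite[Section 5]{Bis1} made the classification functorial and global. For a \emph{smooth} hypersurface $D$ in a complex manifold $X$ and a \emph{connected reductive} group $G$, he showed that flat logarithmic $G$-connections are equivalent to representations of $\pi_1(X\setminus D)$, decorated by a residue and a space of regularized parallel transports for each component of $D$. In this paper we remove the hypothesis on $G$, and we find exactly how far the hypothesis on $D$ can then be weakened.

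Several results in these directions are known. For vector bundles and normal crossing divisors there are normal forms due to Yoshida and Takano \cite{YT}. Ogus \cite{Ogu} gave a topological description of the whole category, which is valid on log smooth spaces (see also \cite{Ach}). Novikov and Yakovenko \cite{NY} diagonalize suitably generic systems along unions of smooth, pairwise transverse hypersurfaces. For reductive $G$, there are normal forms along weighted homogeneous free divisors \cite{Bis2}, but these are not expressed in terms of monodromy. On a surface, a logarithmic connection with reductive structure group extends automatically over the singular points of $D$ \cite{Meb,Bis3}. For non-reductive linear algebraic groups, connections on the formal punctured disc are studied in \cite{FH}.

In Section \ref{sec:smooth} we define a category $F((X,D),G)$ of generalized monodromy data for every reduced hypersurface $D$ and every complex Lie group $G$. The group need not be connected, algebraic or linear, so its elements have no Jordan--Chevalley decomposition. We use only the decomposition of the operators $\ad A$, and we replace the residue and the regularized transports by a single affine subspace of the Lie algebra, the \emph{residue coset}. Theorem \ref{thm:smooth} states that logarithmic connections embed fully faithfully into $F((X,D),G)$.

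In Section \ref{sec:nodal} we determine the image when $D$ is \emph{nodal}, by which we mean that it has normal crossings outside an analytic subset of codimension at least $3$ in $X$. This class contains all normal crossing divisors, all normal hypersurfaces, cones over nodal plane curves, and the Whitney umbrella. In general these divisors are neither free nor weighted homogeneous. Theorem \ref{thm:RH} gives an equivalence
\[
\Rep(T_X(-\log D),G)\cong F^{\mathrm{sp}}((X,D),G).
\]
The right-hand side consists of the data for which, at each point of $D$, the cosets of the local branches contain elements $A_i$ such that the semisimple parts of the $\ad A_i$ commute. The difficulty is that no torus need act on the germ $(X,D)$, so the usual linearization arguments are unavailable. We instead use Hecke modifications to lift a torus from the fibre over the singular point.

In Section \ref{sec:beyond} we show that no such correspondence exists for any other hypersurface. If $G$ is linear algebraic and the adjoint orbits of the residues are fixed, the local monodromy data form a constructible subset of an affine variety. Any description of the image by finitely many algebraic conditions, with or without auxiliary flags or splittings, would make the image constructible too. Theorem \ref{thm:sharp} states that
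\begin{center}
\emph{the image is constructible for all $G$ and all residue orbits if and only if $D$ is nodal.}
\end{center}
This adds to the known characterizations of nodal hypersurfaces by local fundamental groups and by logarithmic residues \cite{Sai,LS,GS}. The obstruction is not confined to non-reductive groups. By Corollary \ref{cor:GL}, it occurs for vector bundles along the free arrangement $xy(x+y)w=0$.

The underlying phenomenon is the classical one that the map from rank one local systems on a curve to its Jacobian is transcendental (compare \cite{Sim}). A cyclic cover branched along a non-nodal plane curve singularity has an exceptional curve of positive genus, and so carries a torus of rank one local systems. If the image were constructible, certain numerical invariants of the associated connections could jump only along algebraic subsets of this torus. We show that this would force a theta class to vanish.

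\section{Logarithmic connections}\label{sec:conv}

Let $X$ be a connected complex manifold and $D$ a reduced closed hypersurface. Write $X^\circ=X\setminus\Sing D$ and $D^\circ=D\cap X^\circ$. Let $G$ be a finite-dimensional complex Lie group with Lie algebra $\g$. We put $\N=\{0,1,2,\dots\}$.

In a trivialization of a holomorphic principal $G$-bundle, we write the equation for flat sections of a connection as $ds\,s^{-1}=\omega$. Gauge transformations act by $g\cdot\omega=dg\,g^{-1}+\Ad_g\omega$. Following Saito \cite{Sai}, the connection is \emph{logarithmic} if $f\omega$ and $f\,d\omega$ are holomorphic, where $f$ is a reduced local equation of $D$. By Hartogs' theorem it is enough to check this on $X^\circ$. Flat logarithmic connections and their isomorphisms form a category $\Rep(T_X(-\log D),G)$.

\begin{lemma}\label{lem:hartogs}
Restriction of flat logarithmic connections from $X$ to $X^\circ$ is fully faithful.
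\end{lemma}
\begin{proof}
It suffices to extend a holomorphic map $g:\B^\circ\to G$ over a small ball $\B$. The form $dg\,g^{-1}$ extends to $\B$ by Hartogs' theorem and satisfies the Maurer--Cartan equation. Hence it equals $dh\,h^{-1}$ for some $h:\B\to G$, and $h^{-1}g$ is constant on the connected set $\B^\circ$.
\end{proof}

\section{Residue cosets}\label{sec:cosets}

For $A\in\g$, let $\sigma_A$ be the semisimple part of $\ad A$. This is a derivation of $\g$, possibly outer, which kills $A$ and the centre of $\g$. Let $\g_\lambda(A)$ be its eigenspaces, and put
\[
\fu(A)=\bigoplus_{k\in\Z_{>0}}\g_k(A),\qquad U(A)=\exp\fu(A),\qquad \Fil^\lambda=\bigoplus_{k\in\N}\g_{\lambda+k}(A)\quad(\lambda\in\C).
\]
The Lie algebra $\fu(A)$ is nilpotent, so $U(A)$ is a subgroup of $G$. The map $\ad$ is injective on $\fu(A)$ and takes nilpotent values there. Hence $\exp:\fu(A)\to U(A)$ is bijective.

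\begin{definition}
A \emph{residue coset} is an affine subspace of $\g$ of the form $\sA=A+\fu(A)$. We write $\Exp(\sA)=e^{2\pi iA}U(A)\subset G$.
\end{definition}

\begin{lemma}\label{lem:coset}
Let $\sA=A+\fu(A)$.
\begin{enumerate}
\item[(a)] The group $U(A)$ acts transitively on $\sA$. Consequently $\fu(A)$, $U(A)$, $\Fil^\lambda$ and $\Exp(\sA)$ depend only on $\sA$.
\item[(b)] If a derivation $\eta$ of $\g$ satisfies $(\eta-\lambda)\Fil^\lambda\subset\Fil^{\lambda+1}$ for all $\lambda$, then $\eta=\sigma_{A'}$ for some $A'\in\sA$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Y\in\g_k(A)$, conjugation by $\exp Y$ changes an element of $\sA$ by $-[A,Y]$ plus terms of higher weight. Since $\ad A$ is invertible on $\g_k(A)$, transitivity follows by induction on $k$. The objects listed in (a) are invariant under conjugation by $U(A)$.

In (b), we have $\eta-\sigma_A=\sum_{k>0}\eta_k$, where $\eta_k$ is a derivation of integer weight $k$. The operator $[\ad A,\cdot\,]$ is invertible on derivations of weight $k$, and $[\ad A,\eta']=-\ad(\eta'A)$ for any derivation $\eta'$. Hence $\eta\in\sigma_A+\ad\fu(A)$. By the same induction as before, this set is the $U(A)$-orbit of $\sigma_A$.
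\end{proof}

\section{Logarithmic connections: Smooth points}\label{sec:smooth}

\subsection{Levelt forms}

Let $A\in\g$, $\sigma=\sigma_A$, and $B=A+\sum_{k>0}B_k$ with $B_k\in\g_k(A)$. The \emph{Levelt form} $(A,B)$ is the connection
\[
z^\sigma(B)\,\frac{dz}{z}=\Big(A+\sum_{k>0}z^kB_k\Big)\frac{dz}{z}
\]
on the trivial bundle over $\C$. Let $M(A,B)\in G$ be its monodromy at $z=1$. The operator $n=\ad B-\sigma$ is nilpotent, with weights in $\N$. The adjoint connection has fundamental solution $z^\sigma z^n$, and
\begin{equation}\label{eq:JC}
\Ad M(A,B)=e^{2\pi i\sigma}e^{2\pi in}
\end{equation}
is the Jordan decomposition in $GL(\g)$. The next result is well known for reductive groups \cite{BV,Boa,Bis1}.

\begin{proposition}\label{prop:levelt}
Let $G$ be any complex Lie group.
\begin{enumerate}
\item[(a)] Every germ of a connection $A(z)\,dz/z$ is gauge equivalent to a Levelt form.
\item[(b)] The map $B\mapsto M(A,B)$ is a bijection from $\sA=A+\fu(A)$ to $\Exp(\sA)$.
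\item[(c)] Evaluation at $z=1$ identifies the isomorphisms $(A,B)\to(A',B')$ with the elements of $G$ which conjugate $\sA$ to $\sA'$ and $M(A,B)$ to $M(A',B')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $A=A(0)$. The gauge transformation $\exp(z^kY)$ adds $(k-\ad A)Y$ to the coefficient of $z^k$ and preserves the lower coefficients. So some formal $g$ with $g(0)=1$ takes the connection to a Levelt form. Writing $g=\exp y$, the gauge equation becomes $zy'=\Psi(z,y)$, with $\Psi$ holomorphic and vanishing at the origin. Every formal power series solution of such a Briot--Bouquet system with $y(0)=0$ converges \cite{GeS}.

(b) Put $z=e^\zeta$, and write the solution with initial value $1$ as $e^{\zeta A}u(\zeta)$. Then $u'u^{-1}=\sum_k e^{-\zeta\nu}B_k$, where $\nu=\ad A-\sigma$ is nilpotent. Thus $u(2\pi i)=\exp\sum_k Y_k$ with
\[
Y_k=\int_0^{2\pi i}e^{-\zeta\nu}B_k\,d\zeta+(\text{a function of }B_1,\dots,B_{k-1})\in\g_k(A).
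\]
The operator $\int_0^{2\pi i}e^{-\zeta\nu}d\zeta$ is invertible, so we can solve uniquely for the $B_k$.

(c) The transformations $\exp(z^\sigma Y)$, for $Y\in\fu(A)$, form a group which preserves the set of Levelt forms with residue $A$. Let $g$ be a germ of an isomorphism. After composing with a constant, we may assume that $g(0)=1$ and $A'=A$. If $g=\exp(z^kY+O(z^{k+1}))$, then $(k-\ad A)Y=B'_k-B_k$, and hence $Y\in\g_k(A)$. We may therefore remove this term and continue. Since $\g_k(A)=0$ for large $k$, every isomorphism has the form
\[
g(z)=c\exp(z^\sigma Y),\qquad \Ad_cA=A',\quad Y\in\fu(A).
\]
Its value at $1$ determines it, and has the stated properties. Conversely, an element of $G$ with these properties can be written as $c\exp Y$ by Lemma \ref{lem:coset}(a). Then $c\exp(z^\sigma Y)$ takes $(A,B)$ to a Levelt form with residue $A'$ and monodromy $M(A',B')$. By (b), this form is $(A',B')$.
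\end{proof}

\subsection{Generalized monodromy data}

Let $(P,\nabla)$ be a flat logarithmic connection, and choose coordinates $(z,y)$ near a point of $D^\circ$ such that $D=\{z=0\}$. Parallel transport along the slices $z=\text{const}$ shows that connections and their isomorphisms are pulled back from the $z$-disc. So $P$ has a trivialization in which $\nabla$ is a Levelt form $(A,B)$. The constant family of cosets $\sA\subset\ad P$ is parallel away from $D$, because $[\sA,\sA]\subset\fu(A)$.

This family does not depend on any choices. Indeed, the solution $z^\sigma z^n$ shows that $\sA$ consists of the multivalued flat sections of $\ad P$ which lie in the generalized $1$-eigenspace of the local monodromy and tend to the residue as $z\to0$ in a sector. It also shows that, for a multivalued flat section $s$,
\begin{equation}\label{eq:fil}
s\in\Fil^\lambda\iff z^{-\lambda}s\text{ is a polynomial in $\log z$ with holomorphic coefficients.}
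\end{equation}

Fix $x_0\in X\setminus D$. For each connected component $D_i^\circ$ of $D^\circ$, choose a path from $x_0$ to a punctured tubular neighbourhood of $D_i^\circ$. Let $\pi_i\subset\pi_1(X\setminus D,x_0)$ be the image of the fundamental group of this neighbourhood, and let $l_i\in\pi_i$ be the positive meridian.

\begin{definition}
An object of $F((X,D),G)$, called a \emph{monodromy datum}, consists of a right $G$-torsor $K$, a homomorphism $\Phi:\pi_1(X\setminus D,x_0)\to\Aut_G(K)$, and residue cosets $\sA_i\subset\mathfrak{aut}_G(K)$, such that
\[
\Phi(\pi_i)\text{ preserves }\sA_i,\qquad \Phi(l_i)\in\Exp(\sA_i).
\]
Morphisms are maps of torsors which intertwine the homomorphisms and the cosets.
\end{definition}

Equivalently, a datum is a $G$-local system on $X\setminus D$ with a parallel family of residue cosets $\sA$ near $D^\circ$, such that the local monodromy lies in $\Exp(\sA)$. In this form, data can be restricted to open sets and glued. For smooth $D$ and connected reductive $G$, the coset associated with the residue $A_i$ and the torsor $\nu_0^{(i)}$ of \cite{Bis1} is $\{hA_ih^{-1}:h\in\nu_0^{(i)}\}$.

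\begin{theorem}\label{thm:smooth}
For every reduced hypersurface $D$ and every complex Lie group $G$, taking monodromy and residue cosets defines an equivalence $\Rep(T_{X^\circ}(-\log D^\circ),G)\cong F((X,D),G)$, and a fully faithful functor
\[
\mathrm{RH}:\Rep(T_X(-\log D),G)\to F((X,D),G).
\]
\end{theorem}
\begin{proof}
Objects and morphisms on both sides glue over open covers of $X^\circ$, so the first claim is local. Away from $D$ it is the classical correspondence, and near a point of $D^\circ$ it is Proposition \ref{prop:levelt}. The second claim follows from Lemma \ref{lem:hartogs}.
\end{proof}

We say that a datum \emph{extends across} $x\in D$ if its restriction to some neighbourhood of $x$ comes from a logarithmic connection on that neighbourhood.

\section{Logarithmic connections: Nodal hypersurfaces}\label{sec:nodal}

In this section $D$ is nodal. Let $\B$ be a Milnor ball around $x\in D$, which we shrink when necessary. Let $D_1,\dots,D_r$ be the branches of $D$ at $x$, and put $D_i^\circ=D_i\cap D^\circ$. Choose $b\in\B\setminus D$ and reduced equations $f_i$ of the branches with $f_i(b)=1$.

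The theorem of L\^e and Saito \cite{LS} states that the local fundamental group of the complement of a nodal hypersurface is abelian. Hence $f=(f_1,\dots,f_r)$ induces an isomorphism $\pi_1(\B\setminus D)\cong\pi_1((\C^*)^r)=\Z^r$. For $i\ne j$, the set $D_i\cap D_j$ has pure codimension $2$, so its general points are normal crossing double points of $D$. It follows that every meridian $l_j$ lies in every local subgroup $\pi_i$. After trivializing the fibre at $b$, a datum on $\B$ therefore amounts to commuting elements $M_1,\dots,M_r\in G$ and cosets $\sA_1,\dots,\sA_r$, where $M_i\in\Exp(\sA_i)$ and each $M_j$ preserves each $\sA_i$.

\begin{definition}
A datum is \emph{split at $x$} if there are $A_i\in\sA_i$ such that the derivations $\sigma_{A_1},\dots,\sigma_{A_r}$ commute. Let $F^{\mathrm{sp}}((X,D),G)$ be the full subcategory of data which are split at every point of $D$.
\end{definition}

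The condition is vacuous where $D$ is locally irreducible. For $GL(n,\C)$ and trivial monodromy, it says that $r$ filtrations of a vector space have a common splitting.

\subsection{Constructing the connection}

\begin{proposition}\label{prop:suff}
A datum which is split at $x$ extends across $x$.
\end{proposition}
\begin{proof}
Write $\sigma_i=\sigma_{A_i}$, and let $\g=\bigoplus_{m\in\C^r}\g_m$ be the joint eigenspace decomposition. The centre of $\g$ lies in $\g_0$. By Proposition \ref{prop:levelt}(b), there are $B_i\in\sA_i$ with $M(A_i,B_i)=M_i$. Put $n_i=\ad B_i-\sigma_i$. By \eqref{eq:JC}, $e^{2\pi in_j}$ is the unipotent part of $\Ad M_j$, so the $n_j$ commute.

The stabilizer in $GL(\g)$ of $\sA_i$ and of its filtration is an algebraic group containing $\Ad M_j$. It therefore contains $e^{\zeta n_j}$ for all $\zeta\in\C$. Hence
\begin{equation}\label{eq:weights}
n_j\text{ has weights in }\N^r,\qquad n_jB_i\in\fu(A_i).
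\end{equation}
In particular, the components $B_{i,m}\in\g_m$ of $B_i$ with $m\notin\N^r$ are central, and so they vanish. Define a logarithmic connection on $\C^r$ by
\begin{equation}\label{eq:normal}
\omega=\sum_{i=1}^r\sum_{m\in\N^r}z^mB_{i,m}\frac{dz_i}{z_i}.
\end{equation}
Its adjoint connection has the fundamental solution $\prod_i z_i^{\sigma_i}\prod_i z_i^{n_i}$, so the curvature of $\omega$ is central. In the basis $d\log z_i\wedge d\log z_j$, the coefficient of $z^m$ in the curvature lies in $\g_m$. Only the constant terms $\pm[B_{j,0},B_{i,0}]$ can therefore survive. But $[B_{j,0},B_{i,0}]$ is the weight zero component of $n_jB_i$, which vanishes by \eqref{eq:weights}. Thus $\omega$ is flat.

On the line where $z_j=1$ for all $j\neq i$, the connection $\omega$ is the Levelt form $(A_i,B_i)$. So its datum at $(1,\dots,1)$ is $(M_i,\sA_i)_i$. Along $D_i^\circ$, the map $f$ is transverse to $\{z_i=0\}$ and avoids the other coordinate hyperplanes. Hence Levelt trivializations pull back, and $f^*\omega$ has the given datum.
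\end{proof}

\subsection{Lifting from the singular fibre}

The converse rests on a lemma about vector bundles. Let $E$ be a vector bundle on $\B$ with a flat logarithmic connection. Each monodromy operator $M_j$ is an automorphism of its datum. By Theorem \ref{thm:smooth}, it is therefore a horizontal automorphism of $E$ over all of $\B$. If $\rho_i$ is the residue along $D_i^\circ$, then $M_i|_{D_i^\circ}=e^{2\pi i\rho_i}$.

We will use the following observation twice. If two commuting semisimple matrices have their eigenvalues in a fixed finite set and are sufficiently close, then they are equal. Indeed, their difference is semisimple and its eigenvalues must vanish.

\begin{lemma}\label{lem:lift}
Suppose that the $M_j$ are semisimple.
\begin{enumerate}
\item[(a)] Near $x$, each $\rho_i$ extends to a holomorphic semisimple endomorphism of $E|_{D_i}$ with constant eigenvalues. The endomorphisms $\rho_i(x)$ of the fibre $E_x$ commute.
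\item[(b)] Every vector in $E_x^0=\bigcap_i\ker\rho_i(x)$ is the value of a horizontal section of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $M_i$ is annihilated by a polynomial with simple roots, $\rho_i$ is semisimple. Its conjugacy class is constant on the connected manifold $D_i^\circ$. Let $S\subset D$ be an analytic set of codimension at least $2$ in $D$, outside which $D$ is smooth or consists of two transverse smooth sheets. As in \cite{Sai}, $\rho_i$ is holomorphic on the normalization of $D_i$ away from the preimage of $S$, and hence everywhere. The normalization has a single point over $x$, so $\rho_i$ has a limit $\rho_i(x)$.

At a double point $y\notin S$, flatness implies that the residues along the two sheets commute. Letting $y$ tend to $x$ in $D_i\cap D_j$ gives $[\rho_i(x),\rho_j(x)]=0$. If both sheets belong to $D_i$ and $y$ is near $x$, then both residues are close to $\rho_i(x)$, so they are equal by the observation. Thus $\rho_i$ is holomorphic on $D_i\setminus S$. It extends over $S$ because a hypersurface is Cohen--Macaulay.

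(b) Decompose $E$ into the joint eigenbundles of the $M_j$. Since $M_j(x)=e^{2\pi i\rho_j(x)}$, we may assume that the monodromy is trivial. Let $V$ be the space of horizontal sections on $\B\setminus D$. Near a point of $D_i^\circ$, the Levelt form gives a grading $V=\bigoplus_{a\in\Z}V_a$ such that
\begin{equation}\label{eq:lattice}
E=\bigoplus_a f_i^{-a}\,\cO\otimes V_a,
\end{equation}
and $\rho_i$ acts as $a$ on the summand indexed by $a$.

Suppose that $\rho_i$ has an eigenvalue $a>0$. By (a), the $a$-eigenbundle is a direct summand of $E|_{D_i}$. The kernel $E'$ of the projection from $E$ onto it is therefore locally free. By \eqref{eq:lattice}, the connection on $E'$ is logarithmic, and its residue eigenvalues are those of $E$, except that $a$ becomes $a-1$ along $D_i$. The map $E'_x\to E_x$ intertwines the residues, and its cokernel is the $a$-eigenspace of $\rho_i(x)$. So it maps $(E')^0_x$ onto $E_x^0$. Repeating this modification, we may assume that all residue eigenvalues are $\le0$.

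Now $E\subset\cO\otimes V$, by \eqref{eq:lattice} and Hartogs' theorem. Let $\epsilon:E_x\to V$ be the induced map. Along $D_i^\circ$, and hence at $x$, sections of $E$ take their values in the subspace of those $v\in V$ which are holomorphic sections of $E$ along $D_i^\circ$. This holds for every $i$, so every vector in the image of $\epsilon$ is a horizontal section of $E$.

Applying the same modifications to $E^*$ produces a bundle with zero residues, which must be $\cO\otimes V^*$. So $\epsilon^*$ maps $V^*$ onto $(E^*)^0_x$, which means that $\epsilon$ is injective on $E^0_x$. Given $e\in E_x^0$, consider the horizontal section $v=\epsilon(e)$. Its value $v(x)$ lies in $E_x^0$ and satisfies $\epsilon(v(x))=v$. Therefore $v(x)=e$.
\end{proof}

\begin{proposition}\label{prop:nec}
The datum of a flat logarithmic connection $(P,\nabla)$ on $\B$ is split at $x$.
\end{proposition}
\begin{proof}
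Let $E=\ad P$. We first remove the unipotent part of its monodromy, as in \cite[Section 3.1]{Bis1}. Let $2\pi iN_j$ be the logarithm of the unipotent part of $\Ad M_j$. It is a polynomial in $\Ad M_j$, and so $N_j$ is a holomorphic horizontal derivation of $E$. Subtracting $\sum_jN_j\,df_j/f_j$ from the connection form gives a flat logarithmic connection $\nabla^s$ on $E$. It preserves the bracket and has semisimple monodromy. Its flat sections are $\exp(-\sum_j N_j\log f_j)s$, where $s$ is $\nabla$-flat. Let $\rho_i$ be its residues.

The germs of $\nabla^s$-horizontal Lie algebra automorphisms of $E$ form a linear algebraic group $H$. Its Lie algebra consists of the horizontal sections of the vector bundle $\Der(E)$. The residues of this bundle are $[\rho_i,\cdot\,]$. By Lemma \ref{lem:lift}, the commuting semisimple derivations $\rho_i(x)$ lie in the Lie algebra of the image of the evaluation map $H\to GL(E_x)$. They are tangent to a maximal torus of this image, and such a torus is the image of a maximal torus of $H$ \cite[11.14]{Bor}. We obtain commuting semisimple horizontal derivations $\eta_i$ of $E$ with $\eta_i(x)=\rho_i(x)$. Being horizontal, $\eta_i$ commutes with $\rho_i$ along $D_i$. By the observation above, $\eta_i|_{D_i}=\rho_i$ near $x$.

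Let $\Fil_i$ be the filtration of $E_b$ defined by $\sA_i$. For $v\in E_b$, let $s'$ be the $\nabla^s$-flat section through $v$. By \eqref{eq:fil} and the semisimplicity of the monodromy, $v\in\Fil_i^\lambda$ if and only if $f_i^{-\lambda}s'$ is holomorphic near a point of $D_i^\circ$. In that case its restriction to $D_i^\circ$ lies in the $\lambda$-eigenbundle of $\rho_i$, so $f_i^{-\lambda-1}(\eta_i-\lambda)s'$ is holomorphic. Hence $(\eta_i(b)-\lambda)\Fil_i^\lambda\subset\Fil_i^{\lambda+1}$. By Lemma \ref{lem:coset}(b), $\eta_i(b)=\sigma_{A_i}$ for some $A_i\in\sA_i$.
\end{proof}

\subsection{Riemann--Hilbert correspondence}

\begin{theorem}\label{thm:RH}
Let $X$ be a connected complex manifold, $D\subset X$ a nodal hypersurface, and $G$ any complex Lie group. Then $\mathrm{RH}$ is an equivalence of categories
\[
\Rep(T_X(-\log D),G)\cong F^{\mathrm{sp}}((X,D),G).
\]
Moreover, near each point of $D$, every flat logarithmic connection is isomorphic to the pullback by $(f_1,\dots,f_r)$ of a polynomial connection of the form \eqref{eq:normal}.
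\end{theorem}
\begin{proof}
The functor is fully faithful by Theorem \ref{thm:smooth}, and it lands in $F^{\mathrm{sp}}$ by Proposition \ref{prop:nec}. A split datum defines a connection on $X^\circ$, which extends near every point of $\Sing D$ by Proposition \ref{prop:suff}. The local extensions glue by Lemma \ref{lem:hartogs}. The last claim follows from full faithfulness and the proof of Proposition \ref{prop:suff}.
\end{proof}

\section{Logarithmic connections: Other hypersurfaces}\label{sec:beyond}

Now let $D$ be arbitrary, and let $\B$ be a Milnor ball around $x\in D$. Let $G$ be a linear algebraic group, and fix an adjoint orbit $O_i\subset\g$ for each branch of $D$ at $x$. Let
\[
\cR_x(G,O)\subset\Hom(\pi_1(\B\setminus D),G)\times\prod_iO_i
\]
be the set of tuples $(\Phi,(A_i))$ for which $\Phi$ and the cosets $A_i+\fu(A_i)$ form a monodromy datum on $\B$. On a fixed orbit, $\sigma_A$ and $e^{2\pi iA}$ are regular functions of $A$, and $\fu(A)$ consists of nilpotent elements. So $\cR_x(G,O)$ is constructible by Chevalley's theorem. Let $\cR^{\ext}_x(G,O)$ be the subset of data which extend across $x$. Our goal is to decide when these subsets are constructible.

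\subsection{Filtered local systems and field automorphisms}

Let $\cC$ be the category of vector bundles on $\B^\circ$ with flat logarithmic connections whose meridian monodromies have finite order. Its morphisms are all horizontal bundle maps. By Proposition \ref{prop:levelt}, an object is locally of the form \eqref{eq:lattice}, with rational exponents. It is thus described by its monodromy representation $V$ and the subspaces
\[
\Fil_i^\lambda V=\{v: f_i^{-\lambda}v\text{ is holomorphic along }D_i^\circ\},\qquad\lambda\in\Q.
\]
Morphisms are the equivariant linear maps which preserve these subspaces. Sums, duals, tensor and exterior powers, and kernels are given by the corresponding operations on filtered spaces. A morphism is surjective on $\B^\circ$ exactly when it is surjective on every $\Fil_i^\lambda$.

For a field $\Qb\subset\K\subset\C$, let $\cC_\K$ be the category of such linear data over $\K$. An automorphism $\tau\in\Aut(\C/\Qb)$ acts on the data, and this action commutes with all of the operations above. We denote it by $E\mapsto E^\tau$.

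Every object of $\cC$ extends uniquely to a reflexive coherent sheaf on $\B$ (compare \cite{Del,Meb}). To see this, take an embedded resolution on which the strict transform of $D$ is smooth. Along each exceptional divisor, assign the residue $(2\pi i)^{-1}\log M$ whose eigenvalues have real part in $[0,1)$. The resulting datum is split, because commuting semisimple operators which preserve one filtration preserve a splitting of it. Apply Theorem \ref{thm:RH}, push forward, and take the double dual. The extension is locally free outside a set of codimension at least $3$.

Call a morphism $\varphi:E\to F$ \emph{onto at $x$} if it is surjective on the stalks at $x$ of the reflexive extensions. This implies that $\varphi$ is surjective on $\B^\circ$. When $\varphi$ is surjective on $\B^\circ$, the frames of $E$ adapted to $\ker\varphi$ form a connection whose structure group is the stabilizer in $GL(n,\C)$ of a subspace. Its residues are semisimple with rational eigenvalues, and
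\begin{equation}\label{eq:test}
\text{its datum extends across $x$}\iff E,F\text{ are free at $x$ and $\varphi$ is onto at $x$.}
\end{equation}

\begin{example}
Let $D=\{xy(x+y)=0\}\subset\C^2$. The triple cover branched along $D$ is the cone over a plane cubic. A character $t\in(\C^*)^2$ of the fundamental group of the cubic defines a line bundle $L_t$, and by direct image an object $E_t$ of $\cC$. Its graded module of sections is $\bigoplus_k H^0(L_t(k))$. The product $E_t\otimes E_{t^{-1}}\to E_1$ is surjective away from the origin. It is onto at the origin exactly when $L_t$ is holomorphically trivial. This happens on the transcendental curve $\{(e^{s\omega_1},e^{s\omega_2}):s\in\C\}$, where $\omega_1,\omega_2$ are the periods of the cubic.
\end{example}

A general singularity has no grading, and we will argue indirectly. The main step is the following.

\begin{proposition}\label{prop:key}
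Let $C\subset(\C^2,0)$ be a reduced singular curve germ which is not a node, and let $\Bbbk\subset\C$ be a countable algebraically closed field. Then there exist
\begin{itemize}
\item an algebraically closed field $\K\subset\C$, linearly disjoint from $\Bbbk$ over $\Qb$,
\item an automorphism $\tau\in\Aut(\C/\Bbbk)$ with $\tau(\K)=\K$,
\end{itemize}
and a morphism $\varphi$ of $\cC_\K$, such that exactly one of $\varphi$ and $\varphi^\tau$ is onto at $0$.
\end{proposition}

The proof occupies Sections \ref{sub:length}--\ref{sub:theta}. There we take $D=C=\{f=0\}$ and $R=\cO_{\C^2,0}$. We assume for a contradiction that
\begin{equation}\label{eq:hyp}
\text{for all $(\K,\tau)$ as above and all $\varphi$ in $\cC_\K$,\quad $\varphi$ is onto at $0\iff\varphi^\tau$ is onto at $0$.}
\end{equation}
On a surface the reflexive extensions are free. They commute with tensor operations and with kernels, and hence with fibre products.

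\subsection{Lengths and local Euler characteristics}\label{sub:length}

\begin{lemma}\label{lem:length}
Under \eqref{eq:hyp}, the cokernels at $0$ of $\varphi$ and $\varphi^\tau$ have the same length, for every morphism $\varphi:E\to F$ of $\cC_\K$.
\end{lemma}
\begin{proof}
Let $Q$ be the $R$-module $\coker\varphi$, and let $\mu(Q)$ be its minimal number of generators. We have $\mu(Q)<a$ if and only if $E\otimes\Lambda^{a-1}F\to\Lambda^aF$ is onto. So $\tau$ preserves $\mu$. Given another morphism $\psi:E'\to F$, we have $\im\varphi\subset\im\psi$ if and only if $E\times_FE'\to E$ is onto. So $\tau$ also preserves inclusions of images.

Among the proper ideals of $R$ which are images of morphisms $J\to\cO$ in $\cC_\K$, there is a largest one, since $R$ is local and Noetherian. Call it $I=\im(\iota:J\to\cO)$. By maximality and the previous paragraph, $\im\iota^\tau=I$.

Suppose that $\varphi$ has rank $a$ at the origin. Its minors of size $a+1$ generate a proper ideal, which is the image of $\Lambda^{a+1}E\otimes\Lambda^{a+1}F^*\to\cO$ and so lies in $I$. In suitable bases $\varphi$ is the direct sum of an identity matrix of size $a$ and a matrix whose entries are such minors. Therefore $Q/IQ\cong(R/I)^{\mu(Q)}$. Furthermore, $IQ$ is the cokernel of $E\times_F(J\otimes F)\to J\otimes F$. Iterating, we obtain
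\[
\len Q=\len(R/I)\sum_{j\ge0}\mu(I^jQ),
\]
with the convention $\infty\cdot0=0$. Every term on the right is preserved by $\tau$.
\end{proof}

Let $p:\tilde\B\to\B$ be the minimal embedded resolution of $C$. Write $\operatorname{div}(f\circ p)=\tilde C+Z$, where $\tilde C=\bigsqcup_i\tilde C_i$ is the strict transform and $Z=\sum_v m_vZ_v$ is exceptional. For a vector bundle $E$ on $\tilde\B$, let $\bar E=(p_*E)^{**}$. We will use the local Euler characteristic of Wahl \cite{Wah},
\[
\delta(E)=\len(\bar E/p_*E)+\len R^1p_*E.
\]

\begin{lemma}\label{lem:delta}
The following hold for vector bundles on $\tilde\B$.
\begin{enumerate}
\item[(a)] If $0\to E_1\to E_2\to E_3\to0$ is exact, then $\delta(E_1)-\delta(E_2)+\delta(E_3)=\len\coker(\bar E_2\to\bar E_3)$.
\item[(b)] If $E_1\subset E_2$ agree outside $Z$, then $\delta(E_1)-\delta(E_2)=\chi(E_2/E_1)$.
\item[(c)] If $E$ has rank $r$, then $\delta(E^{\otimes n})-nr^{n-1}\delta(E)$ depends only on $n$, $r$ and the degrees of $E$ on the curves $Z_v$.
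\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the long exact sequence of direct images, since $E\mapsto\bar E$ is left exact. For (c), let $F$ be a bundle of rank $s$. The bundle $P=p^*\bar E$ is trivial near $Z$, so $\delta(P)=0$ and $\delta(P\otimes F)=r\delta(F)$. Choose a bundle $E_0\subset E\cap P$ which agrees with both outside $Z$. For a sheaf $Q$ supported on $Z$, with associated $1$-cycle $[Q]$, Riemann--Roch on curves gives $\chi(Q\otimes F)=s\chi(Q)+c_1(F)\cdot[Q]$. By (b),
\[
\delta(E\otimes F)=r\delta(F)+s\delta(E)+c_1(F)\cdot\big([P/E_0]-[E/E_0]\big).
\]
The last cycle has intersection number $-\deg(E|_{Z_v})$ with $Z_v$. These numbers determine it, because the intersection form is negative definite. Now use induction on $n$.
\end{proof}

\subsection{A torus of connections}\label{sub:torus}

The centre of the last blow-up in $p$ is not a normal crossing point, but it is resolved by a single blow-up. So at least three branches of the total transform pass through it, and they are smooth and pairwise transverse. If $m_j$ are their multiplicities in the pullback of $f$, then the last exceptional curve has multiplicity $m=\sum_j m_j$.

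Let $q:Y\to\tilde\B$ be the normalization of the cover $y^m=f\circ p$. It is finite and flat, with Galois group $\Gamma=\Z/m$. Since $0<m_j<m$, a normalized component over the last exceptional curve is a cyclic cover of $\mathbb{P}^1$ with at least three branch points. Such a cover has positive genus. The space $Y$ retracts onto the curve $Y_0=q^{-1}(Z)$. Consider the algebraic torus
\[
T=\Hom(H_1(Y,\Z)/\mathrm{torsion},\C^*).
\]
Let $T^{\gen}$ be the set of points whose coordinates are algebraically independent over $\Bbbk$. It is dense, and its complement is a countable union of algebraic hypersurfaces.

Let $\mathcal L$ be the universal family on $T\times Y$ of flat line bundles $L_t$. Put $\mathcal E=q_*\mathcal L$ and $E_t=q_*L_t$. The restriction of $E_t$ to $\tilde\B\setminus Z=\B^\circ$ is an object of $\cC$. Its monodromy is induced from $t$, and its exponents along each branch are $0,-\frac1m,\dots,-\frac{m-1}m$.

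The map $q$ is bijective over each disc $\tilde C_i$. So a thin neighbourhood $\Omega_i$ of $\tilde C_i$ has simply connected preimage. Lifting this preimage to the universal cover of $Y$ trivializes $\mathcal L$ there, and gives horizontal isomorphisms
\begin{equation}\label{eq:frame}
E_t|_{\Omega_i}\cong q_*\cO_Y|_{\Omega_i}=\ell_1\oplus\dots\oplus\ell_m,
\end{equation}
where the $\ell_a$ are the eigenbundles of $\Gamma$. All of these data are \emph{algebraic in $t$}: in flat bases, they are given by Laurent polynomials in $t$ with coefficients in $\Qb$. In particular, any $\tau\in\Aut(\C/\Qb)$ carries the data at $t$ to the data at $\tau(t)$.

\begin{lemma}\label{lem:bounded}
The function $h(t)=\delta(E_t)$ is bounded on $T$. There is an effective exceptional divisor $W$ such that $R^1p_*E_t(-W)=0$ and $p_*E_t(W)=\bar E_t$ for all $t$.
\end{lemma}
\begin{proof}
Since $L_t$ has degree zero on every component of $Y_0$, the group $H^1(E_t|_{Z_v}\otimes\cO(d))$ vanishes for $d$ above a bound which is independent of $t$. The degree of $E_t|_{Z_v}$ is constant. Hence only finitely many splitting types occur on $Z_v\cong\mathbb P^1$.

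Choose an effective exceptional divisor $W_0$ with $W_0\cdot Z_v<0$ for all $v$. The sheaf $E_t(-jW_0)|_{W_0}$ is filtered by sheaves $E_t|_{Z_v}\otimes\cO(d)$, where $d\to\pm\infty$ as $j\to\pm\infty$. So there is a $j_0$, independent of $t$, such that its $H^1$ vanishes for $j\ge j_0$ and its $H^0$ vanishes for $j<-j_0$. For the remaining $j$, its cohomology has bounded dimension. By the theorem on formal functions, $W=j_0W_0$ has the required properties. Moreover $\delta(E_t(-W))=\len(p_*E_t(W)/p_*E_t(-W))$ is bounded, and it differs from $h(t)$ by a constant by Lemma \ref{lem:delta}(b).
\end{proof}

\begin{lemma}\label{lem:compare}
Let $F'_t\subset F_t$, for $t\in T$, be a holomorphic family of inclusions of vector bundles on $\tilde\B$ which are equalities outside $\tilde C\cup Z$. Suppose that on $\B^\circ$ these are morphisms of $\cC$, algebraic in $t$. Suppose also that over each $\Omega_i$ they are identified with a fixed inclusion by horizontal isomorphisms, algebraic in $t$. Under \eqref{eq:hyp}, the function $\delta(F'_t)-\delta(F_t)$ is constant on $T^{\gen}$.
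\end{lemma}
\begin{proof}
Let $Q$ be the quotient of $F_t/F'_t$ by its subsheaf of sections supported on $Z$. It is supported on $\tilde C$, has no embedded points, and is independent of $t$. The kernels of $F_t\to Q$ form a family of vector bundles. Replacing $F'_t$ by this kernel changes $\delta(F'_t)$ by the Euler characteristic of a flat family of sheaves on $Z$, which is constant. So we may assume that $F_t/F'_t=Q$.

Any two points of $T^{\gen}$ are each algebraically independent over $\Bbbk$ from a common third point of $T^{\gen}$. It is therefore enough to compare two independent points $t,t'$. Let $\K$ be the algebraic closure of $\Q(t,t')$, which is linearly disjoint from $\Bbbk$ over $\Qb$. Choose $\tau\in\Aut(\C/\Bbbk)$ exchanging $t$ and $t'$. As in Schanuel's lemma, the vector bundle $H=F_t\times_QF_{t'}$ sits in two exact sequences
\[
0\to F'_{t'}\to H\to F_t\to0,\qquad 0\to F'_t\to H\to F_{t'}\to0.
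\]
On $\B^\circ$ it is an object of $\cC_\K$. Indeed, $\Fil^\lambda_iH$ consists of the pairs in $\Fil_i^\lambda F_t\oplus\Fil_i^\lambda F_{t'}$ whose difference, under the identification over $\Omega_i$, lies in $\Fil_i^\lambda F'_t$. The automorphism $\tau$ exchanges the two projections from $H$. By Lemmas \ref{lem:length} and \ref{lem:delta}(a),
\[
\delta(F'_{t'})-\delta(H)+\delta(F_t)=\delta(F'_t)-\delta(H)+\delta(F_{t'}).\qedhere
\]
\end{proof}

Let $w$ be a coordinate on $\tilde C_i$ which vanishes at $\tilde C_i\cap Z$, and trivialize the $\ell_a$ on $\tilde C_i$. For $1\le a\le m$, the isomorphism \eqref{eq:frame} gives a projection $\Lambda^aE_t\to(\ell_1\otimes\dots\otimes\ell_a)|_{\tilde C_i}$. It maps the stalk at $0$ of $\Lambda^a\bar E_t$ onto a fractional ideal $J_t\subset\C\{w\}[w^{-1}]$ of the local ring of the branch $C_i$. Let $v_{i,a}(t)$ be the least order in $w$ of an element of $J_t$.

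\begin{lemma}\label{lem:const}
Under \eqref{eq:hyp}, the functions $h$ and $v_{i,a}$ are constant on $T^{\gen}$.
\end{lemma}
\begin{proof}
Define $gt$ by $L_{gt}\cong g^*L_t$, for $g\in\Gamma$. Consider the map
\[
F'_t=E_t^{\otimes n}\to F_t=\bigoplus_{g_2,\dots,g_n\in\Gamma}E_{t\cdot g_2t\cdots g_nt},\qquad s_1\otimes\dots\otimes s_n\mapsto(s_1\cdot g_2^*s_2\cdots g_n^*s_n).
\]
It is an isomorphism wherever $q$ is unramified. In the frames \eqref{eq:frame} it is independent of $t$, after rescaling the summands of $F_t$ by monomials in $t$. So Lemma \ref{lem:compare} applies. By Lemma \ref{lem:delta}(c), $\delta(F'_t)=nm^{n-1}h(t)+\text{const}$, whereas $0\le\delta(F_t)\le m^{n-1}\sup h$. Thus $n|h(t)-h(t')|\le\sup h$ for all $t,t'\in T^{\gen}$ and all $n$. Hence $h(t)=h(t')$.

Next let $F_t=(\Lambda^aE_t)^{\otimes n}$, and let $F'_t$ be the kernel of its projection onto $(\ell_1\otimes\dots\otimes\ell_a)^{\otimes n}|_{\tilde C_i}$. Lemma \ref{lem:compare} applies again. We have $\bar F_t/\bar F'_t=J_t^n$ at the origin. If $J'\subset\C\{w\}$ denotes the image of $p_*F_t$, the long exact sequence of direct images gives
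\[
\delta(F_t)-\delta(F'_t)=\len(J_t^n/J')-\len(\C\{w\}/J').
\]
Let $v=v_{i,a}(t)$, and let $c$ be the conductor exponent of $C_i$. Then $w^{nv+c}\C\{w\}\subset J_t^n\subset w^{nv}\C\{w\}$, so the right-hand side lies between $-nv-c$ and $-nv$. Taking $n>c$ shows that $v$ is constant on $T^{\gen}$.
\end{proof}

\begin{lemma}\label{lem:family}
Under \eqref{eq:hyp}, there is a closed analytic set $\Sigma\subset T$, disjoint from $T^{\gen}$, with the following property. Over $U=T\setminus\Sigma$, the sheaf $\mathcal V=(p_*\mathcal E)^{**}$ is locally free, it restricts to $\bar E_t$ on $\{t\}\times\B$, and the functions $v_{i,a}$ are constant.
\end{lemma}
\begin{proof}
We use a standard argument about double duals (compare \cite[Section 9.6]{HL}). By Lemma \ref{lem:bounded} and base change, $\mathcal G=p_*\mathcal E(-W)$ is flat over $T$, with torsion-free fibres $G_t=p_*E_t(-W)$. Locally it has a free resolution $0\to\mathcal A_1\to\mathcal A_0\to\mathcal G\to0$ which remains exact on fibres. The cokernel $\mathcal N$ of $\mathcal A_0^*\to\mathcal A_1^*$ is supported on $T\times\{0\}$. Its fibre at $t$ is $\mathrm{Ext}^1_R(G_t,R)$, which has dimension $\len(\bar E_t/G_t)=h(t)+\text{const}$.

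The set $\Sigma_1$ where $h$ exceeds its minimum is therefore a proper analytic subset, and $\mathcal N$ is flat over its complement. There, $\mathcal G^*$ is flat over $T$ and its fibres are the free modules $G_t^*$. So $\mathcal V=\mathcal G^{**}$ is locally free, with fibres $\bar E_t$.

The image of $\Lambda^a\mathcal V$ generates a coherent fractional ideal on $T\times\tilde C_i$. Divide it by the largest possible power of $w$ and restrict to $w=0$. This gives a non-zero coherent ideal on $T$. Outside $\Sigma_1$, it vanishes exactly where $v_{i,a}$ exceeds its minimum on $T\setminus\Sigma_1$. Let $\Sigma$ be the union of $\Sigma_1$ and these vanishing loci. The dense set $T^{\gen}$ meets $U$, so by Lemma \ref{lem:const} it is contained in $U$.
\end{proof}

\subsection{The theta class}\label{sub:theta}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Assume \eqref{eq:hyp}. For a coherent sheaf $\mathcal S$ on $U\times\tilde\B$ whose support is proper over $U$, let $\kappa(\mathcal S)\in H^2(U,\Q)$ be the first Chern class of the determinant of its derived direct image. This is additive in exact sequences.

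By Lemmas \ref{lem:bounded} and \ref{lem:family}, there is an inclusion of vector bundles $\mathcal P=p^*\mathcal V\subset\mathcal F=\mathcal E(W)$ on $U\times\tilde\B$. Its cokernel $\mathcal Q$ is supported on $U\times Z$. Since $\tilde C+Z$ is principal, $\kappa(\mathcal Q)=\kappa(\mathcal Q(-\tilde C-Z))$. We compare both sides with $\kappa(\mathcal Q(-\tilde C))$, using the snake lemma and the injectivity of $\mathcal P|_{\tilde C}\to\mathcal F|_{\tilde C}$. This gives
\begin{equation}\label{eq:kappa}
\kappa(\mathcal Q|_{\tilde C})+\kappa\big(\mathcal F(-\tilde C)|_Z\big)-\kappa\big(\mathcal P(-\tilde C)|_Z\big)=0.
\end{equation}

We claim that the first and third terms vanish. On $U\times\tilde C_i$, the bundle $\mathcal F$ is trivialized by \eqref{eq:frame}. Since $v_{i,a}$ is constant, the maximal minors of the first $a$ rows of the matrix of $\mathcal P\to\mathcal F$ generate the same ideal as a power of $w$. This holds for every $a$. So column operations locally make the matrix triangular, with powers of $w$ on the diagonal. The coordinate flag of $\mathcal F$ therefore induces a filtration of $\mathcal P|_{U\times\tilde C_i}$ by subbundles, with graded pieces $w^{d_a}\cO\subset\cO$. It follows that $\mathcal Q|_{\tilde C}$ is an iterated extension of sheaves $\cO/w^{d_a}\cO$, so $\kappa(\mathcal Q|_{\tilde C})=0$. Restricting the filtration to $w=0$ shows that $\mathcal V|_{U\times\{0\}}$ has trivial determinant. Since $\mathcal P(-\tilde C)|_Z$ is filtered by sheaves $\mathcal V|_{U\times\{0\}}\boxtimes\cO_{Z_v}(d)$, the third term vanishes as well.

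The middle term of \eqref{eq:kappa} is the restriction of a class $\theta\in H^2(T,\Q)$ defined by the same formula. We have $\mathcal F(-\tilde C)|_Z=q_*(\mathcal L\otimes\mathcal M)$, where $\mathcal M=q^*\cO_Z(W-\tilde C)$. Let $Y_c$ be the normalizations of the components of $Y_0$. In the Grothendieck group of coherent sheaves on $Y_0$, the class of $\mathcal M$ is $\sum_c n_c[\cO_{Y_c}]$ plus classes of points, with all $n_c>0$. Points do not contribute to $\theta$. Up to sign, $c_1(\mathcal L)\in H^1(T)\otimes H^1(Y)$ is the tautological class. By Grothendieck--Riemann--Roch, $\theta=\frac12\sum_c n_c\int_{Y_c}c_1(\mathcal L)^2$. As an alternating form on $H_1(T,\Q)=H^1(Y,\Q)$, this is
\[
\theta(\alpha,\beta)=\pm\sum_cn_c\int_{Y_c}\alpha\wedge\beta.
\]
The map $H^1(Y,\Q)=H^1(Y_0,\Q)\to\bigoplus_cH^1(Y_c,\Q)$ is surjective, and some $Y_c$ has positive genus. Hence $\theta\ne0$.

On the other hand, $\theta|_U=0$ by \eqref{eq:kappa}. So $\theta$ is a locally finite combination of the classes of the codimension one components of $\Sigma$. Each such component avoids $T^{\gen}$, and is thus covered by countably many algebraic hypersurfaces. By Baire's theorem it is a component of one of them, and so it is the divisor of a Laurent polynomial. Take a relatively compact neighbourhood of the maximal compact subgroup of $T$. It meets only finitely many of these components, so $\theta$ vanishes on it. Since $T$ retracts onto this subgroup, $\theta=0$. This contradiction shows that \eqref{eq:hyp} is false.
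\end{proof}

\subsection{Characterization of nodal hypersurfaces}

\begin{theorem}\label{thm:sharp}
For a reduced hypersurface $D$ in a complex manifold, the following are equivalent.
\begin{enumerate}
\item[(1)] $D$ is nodal.
\item[(2)] The set $\cR_x^{\ext}(G,O)$ is constructible for every $x\in D$, every linear algebraic group $G$, and all adjoint orbits $O$.
\item[(3)] The set $\cR_x^{\ext}(G,O)$ is constructible for every $x\in D$, whenever $G$ is the stabilizer in some $GL(n,\C)$ of a subspace and the orbits are semisimple with rational eigenvalues.
\end{enumerate}
\end{theorem}
\begin{proof}
If $D$ is nodal, then $\cR_x^{\ext}(G,O)$ is the set of data which are split at $x$, by Propositions \ref{prop:suff} and \ref{prop:nec}. This is constructible by Chevalley's theorem. So (1) implies (2), which implies (3).

Suppose that (3) holds and that $D$ is not nodal. Then $\Sing D$ has a component of codimension $2$ in $X$ whose general point is not a normal crossing. We apply Whitney stratification and Thom's isotopy lemma near a general point of this component. There we can write $X=\B\times\Delta$, with $\B\subset\C^2$ and $\Sing D=\{0\}\times\Delta$, so that $(X,D)$ is topologically trivial over $\Delta$ and the slices are transverse to $D^\circ$. By the Morse lemma with parameters, the slices of $D$ are not nodes. Restriction identifies the categories $\cC$ for the germs of $X$ at the points $(0,s)$ with those for the slices.

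The category $\cC_{\Qb}$ has countably many isomorphism classes of objects. Each object is free at $(0,s)$ for $s$ outside a nowhere dense analytic subset of $\Delta$. Choose $x=(0,s)$ at which all of them are free. Let $\Bbbk$ be a countable algebraically closed field over which the countably many constructible sets in (3) at $x$ are defined. Apply Proposition \ref{prop:key} to the slice through $x$, to obtain $\K$, $\tau$ and $\varphi$.

We claim that every object of $\cC_\K$ is free at $x$. Take $G=GL(n,\C)$, the stabilizer of the zero subspace. The set $\cR_x(G,O)\setminus\cR_x^{\ext}(G,O)$ is constructible over $\Bbbk$ and has no $\Qb$-points. By linear disjointness, any $\K$-point of this set is a $\Bbbk$-generic point of a variety defined over $\Qb$. The set would then contain a dense open subset of that variety, and hence a $\Qb$-point. This proves the claim.

The free extensions at $x$ restrict to the free extensions on the slice. By Nakayama's lemma, exactly one of $\varphi$ and $\varphi^\tau$ is onto at $x$. Both are surjective on $X^\circ$, since this is a condition on the filtrations. By \eqref{eq:test}, one of the sets in (3) is not preserved by $\tau$. This is impossible, because $\tau$ fixes $\Bbbk$.
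\end{proof}

Adding a transverse hyperplane turns the obstruction into one for vector bundles.

\begin{corollary}\label{cor:GL}
Let $\{f(x,y)=0\}$ be a reduced singular plane curve germ which is not a node, and let $D=\{wf(x,y)=0\}\subset\C^3$. Then $D$ is a free divisor, and $\cR_0^{\ext}(GL(n,\C),O)$ is not constructible for some $n$ and some semisimple orbits $O$ with rational eigenvalues.
\end{corollary}
\begin{proof}
Plane curves are free \cite{Sai}, and adjoining $w\partial_w$ to a basis of logarithmic vector fields shows that $D$ is free. Suppose that all of the sets in question are constructible. Choose a countable algebraically closed field $\Bbbk$ over which they are defined, and take $\tau$ and $\varphi:E\to F$ from Proposition \ref{prop:key}. Pull back the free extensions of $E$ and $F$ to $\C^3$, and let
\[
H_\varphi=\ker\big(E\oplus F\to F,\ (e,s)\mapsto\varphi(e)-ws\big)\cong\{e\in E:\varphi(e)\in wF\}.
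\]
This is a reflexive sheaf with a logarithmic connection along $D$. Its datum is that of $E$, together with the filtration along $w=0$ for which $\Fil^1=0$, $\Fil^0=\ker\varphi$, and $\Fil^{-1}$ is the whole space. So $(H_\varphi)^\tau=H_{\varphi^\tau}$. The sheaf $H_\varphi$ is a second syzygy of the finite length module $\coker\varphi$. A non-zero module of finite length over $\cO_{\C^3,0}$ has projective dimension $3$. Hence $H_\varphi$ is free if and only if $\varphi$ is onto at $0$. Exactly one of $H_\varphi$ and $(H_\varphi)^\tau$ is therefore free, which contradicts the choice of $\Bbbk$.
\end{proof}

\begin{remark}
Non-reductive groups cannot be omitted from Theorem \ref{thm:sharp}, since on a surface every datum with reductive structure group extends \cite{Meb,Bis3}. We do not characterize the hypersurfaces for which constructibility holds for reductive groups alone. This class contains all nodal hypersurfaces and all curves in surfaces, but by Corollary \ref{cor:GL} it does not contain all free hyperplane arrangements.
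\end{remark}

\end{document}
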